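\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\Xh}{{\mathcal X}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\eq}{\mathfrak{q}}
\newcommand{\oB}{\overline{B}}
\newcommand{\ok}{\overline{k}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Quot}{\mathrm{Quot}\,}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\tei}{\, | \,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}

\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hfill$\Box$\medskip}

\begin{document}
\title{Preperiodic points of Frobenius lifts and the dynamical Tate--Voloch problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
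\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:1}

The subject of this note is the dynamics of lifts of Frobenius over the ring of integers $R$ of a non-archimedean local field $K$. The characteristic of $K$ is arbitrary. We fix a prime element $\pi$ and a power $q > 1$ of the order of the residue field $k = R / \pi R$, whose characteristic is called $p$.

Write $C$ for a completed algebraic closure of $K$ and $\eo$ for the valuation ring of $C$. Let $\Xh$ be a quasi-compact formal scheme which is flat and topologically of finite type over $R$. Its generic fibre over $C$ is a rigid space $X$ whose set of points is $\Xh (\eo)$. A {\it lift of Frobenius} is an $R$-morphism $F : \Xh \to \Xh$ which induces the $q$-th power map on $\Xh \otimes k$. The standard examples are the endomorphisms
\begin{equation}
\label{eq:1}
F = (F_0 : \ldots : F_N) \quad \mbox{of} \; \Pa^N \quad \mbox{with} \quad F_i \equiv X^q_i \bmod \pi \; .
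\end{equation}
Given a finite subset $\Sigma$ of $X$ we consider the set
\[
\Gamma = \{ z \in X \tei F^n (z) \; \mbox{is periodic or lies in $\Sigma$ for some} \; n \ge 0 \} \; .
\]
For $\Sigma = \emptyset$ this is the set of all preperiodic points. We ask how close the points of $\Gamma$ can come to a closed analytic subset $Y$ of $X$. To measure this, cover $\Xh$ by finitely many affine charts and on each of them choose generators $f_1 , \ldots , f_r$ of the ideal of $Y$. Let $d (z,Y)$ be the minimum of the numbers $\max_j |f_j (z)|$ over the charts containing $z$.

\begin{theorem}
\label{t1}
Let $F$ be a lift of Frobenius and let $Y \subset X$ be a closed analytic subset of dimension at most one.
\begin{enumerate}
\item[a)] There is a constant $\delta > 0$ such that every $z \in \Gamma$ with $d (z,Y) < \delta$ lies on $Y$.
\item[b)] If $Y$ is irreducible and $Y \cap \Gamma$ is infinite, then $F^m (Y) = F^n (Y)$ for some $m \neq n$.
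\end{enumerate}
\end{theorem}

The dimension of $X$ is arbitrary, and $\Xh$ need not be smooth or proper. The curve $Y$ need not be algebraic or defined over a finite extension of $K$. On surfaces we obtain a complete answer.

\begin{cor}
\label{t2}
If $\dim X \le 2$, then assertion a) holds for every closed analytic subset $Y$ of $X$. In particular it holds for every map \eqref{eq:1} of $\Pa^2$ and every subvariety of $\Pa^2_C$.
\end{cor}

Assertion a) should be true for $Y$ of any dimension. This is not proved here, and the obstacle is described at the end of section \ref{sec:4}.

The problem goes back to Tate and Voloch \cite{TV}. They showed that the torsion points of a torus which do not lie on a given subvariety stay $p$-adically away from it, and they conjectured the same for semiabelian varieties. Scanlon proved this for semiabelian varieties defined over a finite extension of $\Q_p$, see \cite{S1}, \cite{S2}. The torsion points of a torus are the preperiodic points of the $p$-th power map. Hence the theorem of Tate and Voloch is assertion a) for the simplest lift of Frobenius.

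For general lifts of Frobenius, Buium \cite{Bu} established the analogous statement for the {\it periodic} points. Xie \cite{X} gave a perfectoid proof for the maps \eqref{eq:1}, even with coefficients in $\eo$. He also proved the dynamical Manin--Mumford conjecture for their periodic points, and he studied the intersection of a subvariety with a single backward orbit $a_0 , a_1 , \ldots$ where $F (a_{m+1}) = a_m$. See \cite{Pe} for a related class of maps. Ordinary CM points in powers of the modular curve and in Siegel spaces were treated by Habegger \cite{H} and Qiu \cite{Q}. All these results allow subvarieties of arbitrary dimension.

For the torus, the periodic points are only the torsion points of order prime to $p$. The other preperiodic points can be highly ramified. In the cases above where such points are included, the residue discs carry a group law and the Galois action on its torsion is known. For a general $F$ nothing of this kind is available. As far as I know, assertion a) for all preperiodic points was open already for lines in $\Pa^2$.

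Like the proofs of Buium and Xie, ours starts from the map to the Witt vectors of a perfection which is induced by $F$. We use it to attach an $F$-invariant discrete valuation to a curve $S$ in the special fibre. Its residue field lies between $k (S)$ and the perfect closure of $k (S)$, and is therefore either finite over $k (S)$ or perfect. In the first case $S$ lifts to an invariant curve. In the second case there is at most one way to run an orbit backwards near the generic point of $S$, and this turns approximate relations into exact ones.

\section{An example and a reformulation of the theorem}
\label{sec:2}

The map $F$ is the identity on the topological space of $\Xh$. Every open formal subscheme is therefore stable under $F$ and $F^{-1}$, and assertion a) may be checked on the charts. The same is true for b), since two irreducible closed analytic curves in $X$ with infinite intersection are equal. From now on let
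\[
\Xh = \Spf A \; ,
\]
where $A$ is a flat quotient of $R \langle x_1 , \ldots , x_N \rangle$. Then $F$ is given by an $R$-algebra endomorphism $\varphi$ of $A$ with $\varphi (f) \equiv f^q \bmod \pi$. The ring $A$ is a finite $\varphi (A)$-module because this is so modulo $\pi$. Thus $F$ is finite. It has finite fibres, and images and preimages under $F$ of closed analytic sets of dimension $\le 1$ are again such sets.

The points of $X$ are the $R$-algebra homomorphisms $z : A \to \eo$, written $f \mapsto f (z)$. Let $v$ be the valuation of $C$ with $v (\pi) = 1$ and set
\[
v (z , z') = \min_{\nu} v (x_{\nu} (z) - x_{\nu} (z')) \; .
\]
Thus $v (z,z') > 0$ means that $z$ and $z'$ have the same reduction in $\Xh (\ok)$. Writing $\varphi (x_{\nu}) = x^q_{\nu} + \pi g_{\nu}$ we find
\begin{equation}
\label{eq:2}
v (F (z) , F (z')) \ge \min (q s , s + 1) \quad \mbox{for} \; s = v (z,z') \; .
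\end{equation}
It follows that a residue class contains at most one periodic point. It does contain one: the reduction of $z$ is fixed by some iterate $F^e$, and by \eqref{eq:2} the sequence $F^{em} (z)$ converges for $m \to \infty$ to a fixed point of $F^e$ in the class of $z$.

For $z \in \Gamma$ let $n (z)$ be the least $n \ge 0$ such that $F^n (z)$ is periodic or lies in $\Sigma$.

\begin{lemma}
\label{t3}
Let $Q_1 , \ldots , Q_N \in C [T]$ be monic non-constant polynomials and let $c > 0$. Then only finitely many $z \in \Gamma$ satisfy
\[
v (Q_{\nu} (x_{\nu} (z))) \ge c \quad \mbox{for} \; 1 \le \nu \le N \; .
\]
\end{lemma}

\begin{proof}
For such a point and every $\nu$ there is a root $\alpha$ of $Q_{\nu}$ with $v (x_{\nu} (z) - \alpha) \ge c / \deg Q_{\nu}$. Hence these points lie in finitely many sets of the form $\{ z \tei v (z,y) \ge c' \}$ with $y$ periodic and $0 < c' \le 1$. Consider one such set and let $\Omega$ be the orbit of $y$. If it contains $z \in \Gamma$ and $n = n (z)$, then $F^n (z) \in \Omega \cup \Sigma$. For $n \ge 1$ the point $F^{n-1} (z)$ belongs to the finite set $F^{-1} (\Omega \cup \Sigma) \setminus \Omega$. Hence the left hand side of the inequality
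\[
v (F^{n-1} (z) , F^{n-1} (y)) \ge n c' \; ,
\]
which follows from \eqref{eq:2}, is bounded independently of $z$. So $n$ is bounded, and this leaves finitely many possibilities for $z$.
\end{proof}

{\bf Example} If $Y$ is a single point $y$, then assertion a) follows by taking $Q_{\nu} = T - x_{\nu} (y)$ in the lemma.
\medskip

Let $J$ be the ideal of all functions in $A \hat{\otimes}_R C$ which vanish on $Y$. Since functions on $X$ are bounded, we have $d (z_i , Y) \to 0$ if and only if $f (z_i) \to 0$ for all $f \in J$. The Nullstellensatz for affinoid algebras then shows that for a second closed analytic set $Y'$ we have the implication
\begin{equation}
\label{eq:3}
z_i \in Y' \; \mbox{and} \; d (z_i , Y) \to 0 \quad \Longrightarrow \quad d (z_i , Y \cap Y') \to 0 \; .
\end{equation}
Taking for $Y'$ the irreducible components of $X$ which are not contained in $Y$, we see that theorem \ref{t1} implies corollary \ref{t2}. The theorem in turn is a consequence of the following statement.

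\begin{claim}
\label{t4}
Assume that $\dim Y \le 1$ and let $z_1 , z_2 , \ldots$ be pairwise distinct points of $\Gamma$ with $d (z_i , Y) \to 0$. Then there are a closed analytic set $V \subset X$ with $\dim V \le 1$ and $F (V) \subset V$ and an integer $j \ge 0$ such that $F^j (z_i) \in V$ for infinitely many $i$.
\end{claim}

Indeed, if a) were false there would be a sequence as in the claim with $z_i \notin Y$ for all $i$. A subsequence would lie in an irreducible component $Y'$ of $F^{-j} (V)$. This component is not contained in $Y$, so that $Y \cap Y'$ is finite. Choose monic non-constant polynomials $Q_{\nu}$ such that $Q_{\nu} (x_{\nu})$ vanishes on $Y \cap Y'$. By \eqref{eq:3} we have $Q_{\nu} (x_{\nu} (z_i)) \to 0$ along the subsequence, contrary to lemma \ref{t3}.

In the situation of b) we apply the claim to a sequence in $Y \cap \Gamma$ and find that $Y \subset F^{-j} (V)$. For every $m \ge j$ the curve $F^m (Y)$ is then one of the finitely many irreducible components of $V$. This gives b).

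In proving claim \ref{t4} we may replace $F$ by an iterate $F^e$ and $\Sigma$ by $\Sigma \cup \ldots \cup F^{e-1} (\Sigma)$. For if $V$ works for $F^e$, then $V \cup \ldots \cup F^{e-1} (V)$ works for $F$. Consequently we may also replace $K$ by a finite extension, over which a suitable iterate of $F$ is again a lift of Frobenius. Finally, we may pass to subsequences.

We use this freedom to single out a curve in the special fibre. The reduction map $Y \to \Xh (\ok)$ factors through the canonical reduction of the affinoid $Y$, which is of finite type over $\ok$ and of dimension $\le 1$, see \cite{BGR} 6.3.4. After enlarging $K$, its image is therefore contained in a union of geometrically integral closed subschemes $S_1 , \ldots , S_r$ of $\Xh \otimes k$ of dimension $\le 1$. Let $P_1 , \ldots , P_r$ be the corresponding prime ideals of $A$. For an ideal $I$ of $A$ set
\[
v (I , z) = \min_{g \in I} v (g (z)) \; .
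\]
An element $g$ of $P_1 \cdots P_r$ has absolute value $< 1$ at all points of $Y$. Hence it is topologically nilpotent modulo $J$, see \cite{BGR} 6.2.3, and we have $g^M \in J + \pi (A \hat{\otimes}_R \eo)$ for some $M \ge 1$. This gives $v (g (z_i)) \ge 1 / M$ for large $i$. Applying this to finitely many generators we see that
\[
v (P_1 , z_i) + \ldots + v (P_r , z_i) = v (P_1 \cdots P_r , z_i)
\]
is bounded below by a positive number for large $i$. For a subsequence, one of the primes $P = P_{\mu}$ and some $c > 0$ we therefore have
\begin{equation}
\label{eq:4}
v (P , z_i) \ge c \quad \mbox{for all} \; i \; .
\end{equation}
The ring $A / P$ is not finite. Otherwise there would be monic polynomials $Q_{\nu}$ with $Q_{\nu} (x_{\nu}) \in P$, and \eqref{eq:4} would contradict lemma \ref{t3}. Thus $S = S_{\mu}$ is a geometrically integral curve. It stays fixed in the remaining two sections.

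\section{The case of curves I (Witt vectors)}
\label{sec:3}

Here we construct the set $V$ from the curve $S$ and prove all assertions of claim \ref{t4} except for the bound on $\dim V$.

Recall that reduction modulo $\pi$ is an equivalence between the category of $\pi$-adically complete flat $R$-algebras with perfect reduction and the category of perfect $k$-algebras, cf. \cite{FF} Ch. 1. A quasi-inverse $W_R$ is given by $W (-) \otimes_{W (k)} R$ in characteristic zero and by $(-) [[\pi]]$ in characteristic $p$. Let $\oB$ be the perfect closure of the domain $A / P$ and set $B = W_R (\oB)$. The $q$-th power map of $\oB$ lifts to an automorphism of $B$, again denoted by $\varphi$. Since $\oB$ is a domain, the formula
\[
w (\beta) = \sup \{ l \tei \beta \in \pi^l B \}
\]
defines a valuation on $B$, and $B$ is a domain.

The direct limit $A'$ of the system $A \xrightarrow{\varphi} A \xrightarrow{\varphi} \ldots$ is flat over $R$, and $A' / \pi A'$ is the perfect closure of $A / \pi A$. Hence the projection $A' / \pi A' \to \oB$ lifts uniquely to a homomorphism
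\[
\theta : A' \to B \; , \quad \mbox{and we have} \quad \theta \circ \varphi = \varphi \circ \theta \; .
\]
We also write $\theta$ for the induced map on the first term $A$ of the system, and we set $w (f) = w (\theta (f))$. Then $w (\varphi (f)) = w (f)$, and $P$ consists of the $f \in A$ with $w (f) > 0$. The prime ideal
\[
\eq = \Ker (\theta : A \to B)
\]
satisfies $\varphi^{-1} (\eq) = \eq$. Let $V \subset X$ be its zero set. It satisfies $F (V) \subset V$.

For $1 \le l \le \infty$ we call a point $z \in X$ {\it $l$-close} if
\[
v (f (z)) \ge \min (w (f) , l) \quad \mbox{for all} \; f \in A \; .
\]
If $z$ is $l$-close then so is $F (z)$. The $\infty$-close points lie in $V$ and reduce to points of $S$.

\begin{lemma}
\label{t5}
For every integer $l \ge 1$ there is an integer $j (l)$ such that $F^m (z_i)$ is $l$-close for all $m \ge j (l)$ and all $i$.
\end{lemma}

\begin{proof}
Let $M$ be a power of $p$ with $M \ge l$ and $Mc \ge l$, where $c$ is the constant in \eqref{eq:4}. Consider $f \in A'$ with $w (f) \ge l$. As $A' / \pi A'$ is perfect we can write $f = g^M_0 + \pi f_1$ in $A'$. Then $w (g_0) \ge 1$ and hence $w (f_1) \ge l - 1$. Continuing in this way we obtain
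\[
f = g^M_0 + \pi g^M_1 + \ldots + \pi^{l-1} g^M_{l-1} + \pi^l f_l \quad \mbox{with} \; w (g_{\mu}) \ge 1 \; .
\]
If $f$ comes from $A$, this identity holds at a finite stage of the direct system. Thus $\varphi^j (f) \in P^M + \pi^l A$ for all large $j$. The ideal $I = \{ f \in A \tei w (f) \ge l \}$ is finitely generated, so there is one $j$ with $\varphi^j (I) \subset P^M + \pi^l A$. By \eqref{eq:4} we get $v (I , F^j (z_i)) \ge l$ for all $i$. For $f \in A$ with $w (f) < l$ we have $\pi^{l - w (f)} f \in I$. Hence $F^j (z_i)$ is $l$-close, and so are its images.
\end{proof}

To bound $v (f (z))$ from above we have to stay away from finitely many points of $S$. For an integer $l \ge 1$, an element $h \in A \setminus P$ and $0 < \varepsilon \le 1$ set
\[
U (l , h , \varepsilon) = \{ z \in X \tei z \; \mbox{is $l$-close and} \; v (h (z)) < \varepsilon \} \; .
\]
Sets of this form will be called {\it tubes}. The intersection of two tubes contains a third one, as one sees by multiplying the functions $h$. We note that the congruence $h (F (z)) \equiv h (z)^q \bmod \pi$ implies
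\begin{equation}
\label{eq:5}
v (h (F (z))) = q \, v (h (z)) \quad \mbox{if one of the two sides is} < 1 \; .
\end{equation}

\begin{lemma}
\label{t6}
For every $b \in A \setminus \eq$ there is a tube $U (l,h,1)$ on which we have
\[
w (b) \le v (b (z)) \le w (b) + v (h (z)) < w (b) + 1 \; .
\]
\end{lemma}

\begin{proof}
Write $\theta (b) = \pi^s \beta$ with $s = w (b)$. For a suitable power $e$ of $p$, the reduction of $\beta^e$ lies in $A / P$. It is the class of some $h \in A \setminus P$, and we have $w (b^e - \pi^{se} h) \ge se + 1$. Set $l = se + 1$. For $z \in U (l,h,1)$ it follows that $e \, v (b (z)) = se + v (h (z))$.
\end{proof}

\begin{lemma}
\label{t7}
There is a tube $U_1$ such that $z \in U_1$ and $F (z) \in V$ imply $z \in V$.
\end{lemma}

\begin{proof}
Let $\eq'$ be a prime with $\varphi (\eq) \subset \eq' \subset \eq$. Then $\varphi^{-1} (\eq') = \eq = \varphi^{-1} (\eq)$, and since $\varphi$ is finite we get $\eq' = \eq$. Thus $\eq$ is a minimal prime over $\varphi (\eq) A$. Choose $b \notin \eq$ in the intersection of the other minimal primes over this ideal. Then $b$ vanishes on $F^{-1} (V) \setminus V$. By lemma \ref{t6} there is a tube on which $b$ has no zeroes.
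\end{proof}

The next proposition shows that the orbit of $z_i$ merges with the orbit of an $\infty$-close point before it leaves a given tube.

\begin{prop}
\label{t8}
After passing to a subsequence, there are $\infty$-close points $u_i$ with the following two properties.
\begin{enumerate}
\item[I)] For every $h \in A \setminus P$ we have $v (h (u_i)) \to 0$.
\item[II)] For every tube $U$ there is some $j \ge 0$ such that for almost all $i$ there is an integer $m_i \ge j$ with
\[
F^{m_i} (z_i) = F^{m_i} (u_i) \quad \mbox{and} \quad F^m (z_i) , F^m (u_i) \in U \; \mbox{for} \; j \le m \le m_i \; .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Set $n_i = n (z_i)$ and $y_i = F^{n_i} (z_i)$. Since $\Sigma$ is finite, we may assume that the $y_i$ are either periodic and pairwise distinct, or all equal. In both cases we will take $j = j (l)$ from lemma \ref{t5} for the tube $U = U (l , h , \varepsilon)$.

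Consider the first case. We have $y_i = F^m (z_i)$ for arbitrarily large $m$. Hence $y_i$ and all points in its cycle are $\infty$-close. Let $u_i$ be the point of this cycle with $F^{n_i} (u_i) = y_i$. The reductions of the $y_i$ are pairwise distinct points of the curve $S$. Given $h \in A \setminus P$, we therefore have $v (h (y_i)) = 0$ for almost all $i$. For these $i$, formula \eqref{eq:5} shows that $h$ takes unit values on the whole orbits of $z_i$ and $u_i$. This gives I), and it gives II) with $m_i = \max (j , n_i)$.

Now let $y_i = y$ for all $i$. The sets $F^{-m} (y)$ are finite, so we have $n_i \to \infty$. By a diagonal argument we may assume that for every $m \ge 0$ there is a point $a_m \in F^{-m} (y)$ with
\begin{equation}
\label{eq:6}
F^{n_i - m} (z_i) = a_m \quad \mbox{for almost all} \; i \; .
\end{equation}
Then $F (a_{m+1}) = a_m$, and $a_m$ is $\infty$-close by lemma \ref{t5}. The points $a_m$ lie in $\Gamma$ and they are pairwise distinct since $n (a_m) = m$.

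Let $h \in A \setminus P$. The ring $A / (P , h)$ is finite, so there are monic non-constant polynomials $Q_{\nu} \in R [T]$ with $Q_{\nu} (x_{\nu}) \in (P , h)$. They satisfy
\[
v (Q_{\nu} (x_{\nu} (a_m))) \ge \min (1 , v (h (a_m))) \; .
\]
Lemma \ref{t3} now shows that $v (h (a_m)) \to 0$ for $m \to \infty$. Hence the points $u_i = a_{n_i}$ have property I). For II) choose $m_0$ with $v (h (a_{m_0})) < \varepsilon$ and set $m_i = n_i - m_0$. By \eqref{eq:6} we have for almost all $i$
\[
m_i \ge j \quad \mbox{and} \quad F^{m_i} (z_i) = a_{m_0} = F^{m_i} (u_i) \; .
\]
By \eqref{eq:5} the valuation of $h$ is less than $\varepsilon$ at every iterated preimage of $a_{m_0}$. For $j \le m \le m_i$ the points $F^m (z_i)$ and $F^m (u_i)$ are such preimages and they are $l$-close. So they lie in $U$.
\end{proof}

We pass to this subsequence once and for all. Apply II) to the tube $U_1$ of lemma \ref{t7}. The point $F^{m_i} (z_i) = F^{m_i} (u_i)$ is $\infty$-close and hence lies in $V$. By descending induction on $m$ we conclude that for some $j$ we have
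\begin{equation}
\label{eq:7}
F^j (z_i) \in V \quad \mbox{for almost all} \; i \; .
\end{equation}
Claim \ref{t4} is thereby reduced to the following assertion.

\begin{claim}
\label{t9}
We have $\dim V \le 1$.
\end{claim}

This is not a formal property of the construction. It says that $S$ lifts to an invariant curve, which is false for most curves in the special fibre. The sequence $(z_i)$ will have to be used once more.

\section{The case of curves II (the residue field)}
\label{sec:4}

Let $\kappa = k (S)$ be the function field of $S$. The discrete valuation $w$ of $\Quot B$ has prime element $\pi$ and residue field $\kappa^{\perf}$. Its restriction to $E = \Quot \theta (A)$ has the same prime element and a residue field $\kappa_w$ with
\[
\kappa \subset \kappa_w \subset \kappa^{\perf} \; .
\]
For instance, let $A = \Z_p \langle x , y \rangle$ with $\varphi (x) = x^p$ and $\varphi (y) = y^p$. Then $\theta$ maps $x$ and $y$ to the Teichm\"uller representatives of their classes. If $S$ is the line $x = y$ we get $\eq = (x - y)$ and $\kappa_w = \kappa$. If $S$ is the line $x + y = 1$, the residue class of $(x + y - 1) / p$ is the $p$-th root of the class of $(x^p + (1-x)^p - 1) / p$, and this root is not in $\kappa$.

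Since $S$ is a curve over a perfect field, we have $[\kappa^{1 / p^s} : \kappa] = p^s$. Hence every element of $\kappa^{1 / p^s} \setminus \kappa^{1 / p^{s-1}}$ generates $\kappa^{1 / p^s}$ over $\kappa$. This leaves two possibilities:
\begin{equation}
\label{eq:8}
[\kappa_w : \kappa] < \infty \quad \mbox{or} \quad \kappa_w = \kappa^{\perf} \; .
\end{equation}

\begin{prop}
\label{t10}
Claim \ref{t9} holds if $\kappa_w$ is finite over $\kappa$.
\end{prop}

\begin{proof}
Set $D = B \cap \theta (A) [1 / \pi]$. We have $D \cap \pi B = \pi D$, so that $D / \pi D$ is a subring of $\oB \cap \kappa_w$. It is therefore contained in the integral closure of $A / P$ in $\kappa_w$, which is a finite $A / P$-module. By Noether normalization there is a homomorphism $R \langle T \rangle \to A$ such that $A / P$ is finite over $k [T]$. Then $D / \pi D$ is finite over $k [T]$. The ring $R \langle T \rangle$ is $\pi$-adically complete and $D$ is $\pi$-adically separated. It follows that $D$ is a finite $R \langle T \rangle$-module, and so is its submodule $\theta (A) \cong A / \eq$. Thus $V$ has a finite map to the closed unit disc.
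\end{proof}

In the perfect case we first prove an injectivity statement for $F$.

\begin{prop}
\label{t11}
If $\kappa_w = \kappa^{\perf}$, there is a tube $U_2$ with the following property. For $z \in U_2 \cap V$ and $z' \in U_2$ the equation $F (z) = F (z')$ implies $z = z'$.
\end{prop}

\begin{proof}
Let $x$ be one of the generators $x_{\nu}$. It is enough to find a tube on which the hypotheses imply $x (z) = x (z')$. We show that otherwise $x (z) - x (z')$ would satisfy two incompatible estimates.

Since $\varphi$ is finite, $x$ is a root of a monic polynomial $G \in \varphi (A) [T]$. Over the domain $A / \eq$ we factor it as
\[
G (T) \equiv (T - x)^e H (T) \bmod \eq \quad \mbox{with} \; H \in A [T] \; \mbox{and} \; b = H (x) \notin \eq \; .
\]
Let $G_z , H_z \in \eo [T]$ be obtained by evaluating the coefficients at $z$. From $F (z) = F (z')$ we get $G_z = G_{z'}$, so that $x (z')$ is a root of $G_z$. From $z \in V$ we get $G_z = (T - x (z))^e H_z$. Assume that $x (z') \neq x (z)$. Then $H_z (x (z')) = 0$, and hence $x (z) - x (z')$ divides $H_z (x (z)) = b (z)$ in $\eo$. If $z$ lies in the tube attached to $b$ in lemma \ref{t6}, we find
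\begin{equation}
\label{eq:9}
v (x (z) - x (z')) < w (b) + 1 \; .
\end{equation}

On the other hand $E$ is dense in $\Quot B$, because the two fields have the same prime element and the same residue field. Approximating $\varphi^{-1} (\theta (x)) \in B$ by a quotient $\theta (f) / \theta (g)$ and applying $\varphi$, we obtain $f \in A$ and $g \in A \setminus \eq$ with
\[
w (\varphi (g) x - \varphi (f)) \ge l \quad \mbox{where} \; l = w (g) + w (b) + 2 \; .
\]
Let $t$ be an $l$-close point in the tube attached to $\varphi (g)$ in lemma \ref{t6}. Then $v (g (F (t))) < w (g) + 1$ and therefore
\[
v \Big( x (t) - \frac{f (F (t))}{g (F (t))} \Big) > w (b) + 1 \; .
\]
The quotient only depends on $F (t)$. If both $z$ and $z'$ are such points, it follows that $v (x (z) - x (z')) > w (b) + 1$, which contradicts \eqref{eq:9}.
\end{proof}

\begin{prop}
\label{t12}
Claim \ref{t9} holds if $\kappa_w = \kappa^{\perf}$.
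\end{prop}

\begin{proof}
Apply part II) of proposition \ref{t8} to the tube $U_2$. The points $F^m (u_i)$ lie in $V$. Hence proposition \ref{t11} and descending induction on $m$ show that for some $j$ we have
\[
t_i := F^j (z_i) = F^j (u_i) \quad \mbox{for almost all} \; i \; .
\]
We discard the other $i$. The points $t_i$ are then $\infty$-close, and by I) and \eqref{eq:5} we have $v (h (t_i)) \to 0$ for all $h \in A \setminus P$. Lemma \ref{t6} gives
\begin{equation}
\label{eq:10}
v (b (t_i)) \to w (b) \quad \mbox{for all} \; b \in A \setminus \eq \; .
\end{equation}
We will show that $V \subset F^j (Y)$, which proves the proposition. Let $f \in A \hat{\otimes}_R \eo$ vanish on $F^j (Y)$. Then $\varphi^j (f) \in J$ and hence $f (t_i) \to 0$. We have to see that $f$ vanishes on $V$.

The $R$-module $\eo$ is torsion free and $\pi$-adically complete. Lifting a $k$-basis of $\eo / \pi \eo$ we obtain a topological basis $(\lambda_{\alpha})$. Write $f = \sum f_{\alpha} \otimes \lambda_{\alpha}$ with $f_{\alpha} \to 0$ in $A$. If the element
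\[
\theta (f) = \sum \theta (f_{\alpha}) \otimes \lambda_{\alpha} \quad \mbox{of} \; B \hat{\otimes}_R \eo
\]
is zero, then all $f_{\alpha}$ lie in $\eq$ and we are done. So assume that $\theta (f)$ is not divisible by $\pi^l$ for some $l$.

The separable closure of $K$ is dense in $C$. Hence there are a finite Galois extension $K' / K$ in $C$, of degree $n$ say, with ring of integers $R'$, and an element $f' \in A \otimes_R R'$ with $f' \equiv f \bmod \pi^l$. Let $\pi'$ be a prime element and $k'$ the residue field of $R'$. The reduction of $B \otimes_R R'$ modulo $\pi'$ is $\oB \otimes_k k'$. This is a domain because $S$ is geometrically integral. The $\pi'$-adic order, suitably normalized, is therefore a Galois invariant valuation on $B \otimes_R R'$ extending $w$. We denote it and its pullback to $A \otimes_R R'$ by $w$ as well. By the choice of $l$ we have
\[
s := w (f') < l \; .
\]
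Let $e_1 , \ldots , e_n$ be the $R$-basis of $R'$ formed by the products of lifts of a $k$-basis of $k'$ with those powers of $\pi'$ whose valuation lies in $[0,1)$. For $g = \sum g_{\mu} \otimes e_{\mu}$ in $A \otimes_R R'$ we have $w (g) = \min_{\mu} (w (g_{\mu}) + v (e_{\mu}))$. Since $t_i$ is $\infty$-close, it follows that $v (g (t_i)) \ge w (g)$. In particular
\begin{equation}
\label{eq:11}
v ((\sigma f') (t_i)) \ge s \quad \mbox{for all} \; \sigma \in \mathrm{Gal} (K' / K) \; .
\end{equation}
The product $b = \prod_{\sigma} \sigma f'$ lies in $A$ and has $w (b) = ns$. By \eqref{eq:10} the sum of the $n$ left hand sides in \eqref{eq:11} tends to $ns$. Hence each of them tends to $s$, and we get $v (f' (t_i)) \to s < l$. But $f (t_i) \to 0$ and $f' \equiv f \bmod \pi^l$ imply that $v (f' (t_i)) \ge l$ for large $i$. This contradiction shows that $\theta (f) = 0$.
\end{proof}

In view of \eqref{eq:8}, propositions \ref{t10} and \ref{t12} prove claim \ref{t9}. Together with \eqref{eq:7} this gives claim \ref{t4}, and with it theorem \ref{t1} and corollary \ref{t2}.

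The following statement remains open.

\begin{conj}
\label{t13}
Assertion a) of theorem \ref{t1} holds for closed analytic subsets $Y$ of any dimension.
\end{conj}

The construction of $w$ and $V$, lemmas \ref{t5}, \ref{t6}, \ref{t7} and proposition \ref{t11} do not use that $S$ is a curve. Proposition \ref{t8} does, through the finiteness of $A / (P,h)$. The more serious point is the alternative \eqref{eq:8}. For $\dim S \ge 2$ there are fields between $\kappa$ and $\kappa^{\perf}$ which are neither finite over $\kappa$ nor perfect. If $\kappa_w$ is such a field, neither of the two arguments of this section applies.

\end{document}
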